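\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}

\title{Non-injective Factors from Generalized Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-injective factors generated by Gaussian fields whose values at any two distinct points commute or anticommute. Thus the twisted Araki--Woods algebra of an involutive Yang--Baxter operator need not be injective, even when the vacuum is a trace.
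\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BS} M.~Bo\.zejko and R.~Speicher attached a Fock space and a von Neumann algebra of fields to every self-adjoint contraction $T$ satisfying the braid relation. The general, possibly non-tracial, algebras of this kind are now called twisted Araki--Woods algebras \cite{CL}. For $\|T\|<1$ they resemble free group factors. Non-injectivity for sufficiently many generators was proved in \cite{BS}, and A.~Nou \cite{N} showed that in the tracial case two generators suffice. Non-tracial versions were obtained in \cite{H}, \cite{KSW}, \cite{K}, \cite{YZ}. All these results assume that $\|T\|<1$. For recent work on factoriality at the boundary of this range, see \cite{YH}.

This paper is concerned with the opposite case $T^2=1$. Its basic instances are the {\em generalized statistics} of A.~Liguori and M.~Mintchev \cite{LM}, given by the relations
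\[
\partial_x\partial_y^\dagger=Q(x,y)\,\partial_y^\dagger\partial_x+\delta(x,y),
\qquad
\partial_x\partial_y=Q(y,x)\,\partial_y\partial_x,
\]
where $Q$ is a measurable Hermitian function of modulus one. The white noise $\partial_x^\dagger+\partial_x$ was studied in \cite{BLW}. Its vacuum state is tracial when $Q=\pm1$, and we denote by $\Gamma(Q)$ the von Neumann algebra it generates.

Bosons and fermions give injective algebras, and so does any countable system of variables which commute or anticommute. One is therefore led to ask whether $\Gamma(Q)$ is always injective. More generally, does $T^2=1$ force injectivity when the vacuum is separating? We know of no answer in the literature, and we show that the answer to both questions is negative.

Our example is the following. Let $x$ be a random set of positive integers containing each $j$ independently with probability $\frac12j^{-a}$, where $a>\frac12$. Two independent copies $x,y$ have finite intersection, and we put
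\[
Q_a(x,y)=(-1)^{|x\cap y|}.
\]
The main result (Theorem~\ref{main}) states that {\em $\Gamma(Q_a)$ is a non-injective II$_1$ factor for $\frac12<a<1$, and is injective for $a>1$}. In the first range the twisted Araki--Woods algebra built from $Q_a$ and an arbitrary non-zero standard subspace is also a non-injective factor. We do not decide the case $a=1$.

It is well known that independent random signs produce $q$-Gaussian variables in a central limit \cite{S}, \cite{Bi}, and that the $q$-Gaussian law also arises from spin operators with overlapping random supports \cite{ES}. In these limits the signs are replaced by their mean $q$, and the relation $T^2=1$ is lost. For general graphon limits see \cite{COY}. In our situation the kernel is fixed and takes only the values $\pm1$.

The proof rests on Proposition~\ref{summable}. Combined with Lemma~\ref{decay}, it shows that the absolute values of the $(2n-1)!!$ terms in the Wick formula have a sum which grows only exponentially in $n$. This replaces the norm estimates available for $\|T\|<1$.

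\section{Sign kernels and their Fock spaces}

Here we fix notation and collect the facts about twisted Fock spaces that we need. They are known, see \cite{BS}, \cite{BLW}, \cite{CL}, and we include short proofs. Scalar products are antilinear in the first variable.

\begin{definition}
A {\em sign kernel} on a standard probability space $(X,\mu)$ is a symmetric measurable function $Q:X\times X\to\{1,-1\}$.
\end{definition}

Let $\cK\neq0$ be a separable complex Hilbert space. Let $K\subset\cK$ be a {\em standard subspace}, i.e., a closed real subspace such that $K\cap iK=0$ and $K+iK$ is dense. Write $J\Delta^{1/2}$ for the polar decomposition of the closed operator $v+iw\mapsto v-iw$ ($v,w\in K$), and set
\[
K'=\{v'\in\cK\mid \operatorname{Im}\la v,v'\ra=0 \text{ for all } v\in K\}.
\]
Then $K'$ is standard, and (see \cite{RD}, \cite{CL})
\begin{equation}\label{tomita}
JK=K',\qquad J\Delta J=\Delta^{-1},\qquad K'+iK'=\operatorname{Dom}\Delta^{-1/2}.
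\end{equation}
Note that $Jv=\Delta^{1/2}v$ for $v\in K$. The reader interested only in $\Gamma(Q)$ may take $K=K'=\mathbb R\subset\mathbb C=\cK$ throughout.

Put $\cH=L^2(X,\mu;\cK)$, so that $\cH^{\otimes n}=L^2(X^n;\cK^{\otimes n})$. Define $T$ on $\cH^{\otimes2}$ by
\[
(TF)(x,y)=Q(x,y)\,\Sigma F(y,x),
\]
where $\Sigma$ is the flip of $\cK\otimes\cK$. This is a unitary involution satisfying the braid relation. Hence its copies $T_1,\dots,T_{n-1}$ define a unitary representation of the symmetric group $S_n$ on $\cH^{\otimes n}$. Let $P_n$ be the sum of the $n!$ representing operators, so that $P_n/n!$ is the projection onto the invariant vectors.

The {\em $n$-particle space} $\cF_n$ is $\cH^{\otimes n}$ with the form $\la F,P_nG\ra$, modulo null vectors. Each of its elements has a unique invariant representative. The {\em Fock space} is $\cF=\bigoplus_{n\geq0}\cF_n$, where $\cF_0=\mathbb C\Omega$. We denote the algebraic direct sum by $\cF_{\rm fin}$.

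For $h\in\cH$ and $F\in\cH^{\otimes n}$ set $a_L^+(h)F=h\otimes F$, $a_R^+(h)F=F\otimes h$, and
\begin{multline}\label{annihilation}
(a_L^-(h)F)(x_1,\dots,x_{n-1})\\
=\sum_{k=1}^n\int \Big(\prod_{i<k}Q(x,x_i)\Big)\,
h(x)_k^*\,F(x_1,\dots,x_{k-1},x,x_k,\dots,x_{n-1})\,d\mu(x),
\end{multline}
where $h(x)^*_k$ contracts the $k$-th tensor leg with $h(x)$. Define $a_R^-(h)$ by the same formula with $\prod_{i\geq k}$ in place of $\prod_{i<k}$. The coset decomposition
\[
P_n=(1\otimes P_{n-1})(1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1})
\]
shows that $a_L^+(h)$ and $a_L^-(h)$ are mutually adjoint for the above forms. Its mirror image gives the same for $a_R^\pm(h)$. In particular, all four operators act on $\cF_{\rm fin}$.

Since $P_{n+1}\leq(n+1)(1\otimes P_n)$, and similarly on the right, the creation operators have norm at most $\sqrt{n+1}\,\|h\|$ on $\cF_n$. Consequently $\cF_{\rm fin}$ consists of entire analytic vectors for the {\em fields}
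\[
\phi_L(h)=a_L^+(h)+a_L^-(h),\qquad \phi_R(h)=a_R^+(h)+a_R^-(h).
\]
The fields are thus essentially self-adjoint, and we keep the same notation for their closures.

\begin{definition}
The {\em twisted Araki--Woods algebra} of $(Q,K)$ and its right version are
\[
\cL(Q,K)=\{e^{i\phi_L(h)}\mid h\in L^2(X;K)\}'',\qquad
\cR(Q,K)=\{e^{i\phi_R(h)}\mid h\in L^2(X;K')\}''.
\]
For $K=\mathbb R\subset\mathbb C$ we write $\Gamma(Q)=\cL(Q,\mathbb R)$.
\end{definition}

For $h,h'\in\cH$, formula (\ref{annihilation}) shows that $[a_L^-(h),a_R^+(h')]$ and $[a_R^-(h),a_L^+(h')]$ both act on $\cF_n$ as multiplication by the symmetric function
\begin{equation}\label{commutator}
(x_1,\dots,x_n)\mapsto\int\la h(x),h'(x)\ra\prod_{i=1}^nQ(x,x_i)\,d\mu(x).
\end{equation}

\begin{proposition}\label{standard}
The algebras $\cL(Q,K)$ and $\cR(Q,K)$ commute, and $\Omega$ is cyclic and separating for each of them. If $K=K'$, then $\Omega$ is a trace vector for $\cL(Q,K)$.
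\end{proposition}

\begin{proof}
Let $h\in L^2(X;K)$ and $h'\in L^2(X;K')$. Left and right creation operators commute, hence so do left and right annihilation operators. Since $\la h(x),h'(x)\ra$ is real, the two remaining terms of $[\phi_L(h),\phi_R(h')]$ cancel by (\ref{commutator}). So the fields commute on $\cF_{\rm fin}$. Expanding $\la e^{-i\phi_L(h)}\Phi,e^{i\phi_R(h')}\Psi\ra$ in an absolutely convergent double series for $\Phi,\Psi\in\cF_{\rm fin}$, we see that the exponentials commute.

The projection onto the closure of $\cL(Q,K)\Omega$ commutes with the self-adjoint operators $\phi_L(h)$, $h\in L^2(X;K)$. Its range therefore contains all vectors $\phi_L(h_1)\cdots\phi_L(h_n)\Omega$ with $h_i\in L^2(X;K)$. The top component of such a vector is $h_1\otimes\dots\otimes h_n$, so by induction the range contains every $\cF_n$. The same applies to $\cR(Q,K)$. Being cyclic for each of two commuting algebras, $\Omega$ is separating for both.

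If $K=K'$, then $\phi_L(h)^m\Omega=\phi_R(h)^m\Omega$ for all $m$. Hence $u=e^{i\phi_L(h)}$ and $u'=e^{i\phi_R(h)}$ satisfy $u\Omega=u'\Omega$ and $u^*\Omega=u'^*\Omega$. For $z\in\cL(Q,K)$ we get
\[
\la\Omega,zu\Omega\ra=\la u'^*\Omega,z\Omega\ra=\la\Omega,uz\Omega\ra,
\]
and the trace property follows.
\end{proof}

Let $\cP_n$ be the set of {\em pairings} of $\{1,\dots,2n\}$, i.e., of its partitions into $n$ two-element blocks. Blocks $\{k'<l'\}$ and $\{k<l\}$ {\em cross} if $k'<k<l'<l$ or $k<k'<l<l'$. The {\em crossing graph} $G_\pi$ of $\pi\in\cP_n$ has the blocks as vertices and the crossing pairs as edges. Its number of edges is denoted by $\cro(\pi)$.

\begin{lemma}[Wick formula]\label{wick}
For $h_1,\dots,h_{2n}\in\cH$ we have
\begin{multline*}
\la\Omega,\phi_L(h_1)\cdots\phi_L(h_{2n})\Omega\ra\\
=\sum_{\pi\in\cP_n}\int\prod_{b=\{k<l\}\in\pi}\la h_k(x_b),h_l(x_b)\ra
\prod_{\{b,b'\}\in E(G_\pi)}Q(x_b,x_{b'})\prod_{b\in\pi}d\mu(x_b).
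\end{multline*}
The same formula holds for $\phi_R$.
\end{lemma}

\begin{proof}
Apply the operators from right to left and expand by (\ref{annihilation}). The terms are indexed by pairings: a block $\{k<l\}$ records that the leg created by $h_l$ is contracted with $h_k$. At the moment of contraction, the legs to its left belong to the blocks $\{k'<l'\}$ with $k'<k<l'<l$. Thus every crossing contributes exactly one factor $Q$. Reversing the order of the legs interchanges $\phi_L$ and $\phi_R$.
\end{proof}

\section{Examples of sign kernels}

\textbf{Step kernels.}
We call $Q$ a {\em step kernel} if there is a countable measurable partition $\{B_i\}$ of $X$ such that $Q$ is almost everywhere constant on each $B_i\times B_k$. This class includes bosons ($Q=1$) and fermions ($Q=-1$). The next statement is folklore.

\begin{proposition}\label{step}
If $Q$ is a step kernel, then $\Gamma(Q)$ is injective.
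\end{proposition}

\begin{proof}
Choose an orthonormal basis $\{f_\alpha\}$ of $L^2(X;\mathbb R)$ such that each $f_\alpha$ is supported in one cell, and put $\phi_\alpha=\phi_L(f_\alpha)$. The unitaries $e^{it\phi_\alpha}$ generate $\Gamma(Q)$, by the Trotter formula and the strong resolvent continuity of $h\mapsto\phi_L(h)$.

Let $\alpha\neq\beta$ and let $\eps$ be the value of $Q$ on the product of the two cells. Then $T(f_\alpha\otimes f_\beta)=\eps f_\beta\otimes f_\alpha$. Together with (\ref{annihilation}), this gives $\phi_\alpha\phi_\beta=\eps\phi_\beta\phi_\alpha$ on $\cF_{\rm fin}$. By power series expansion, the operators $\cos t\phi_\alpha$ generate a central subalgebra $Z$, and any two of the operators $\sin t\phi_\alpha$ commute or anticommute. The squares of the latter lie in $Z$. Hence $Z$ and finitely many sines generate an algebra which is a finitely generated $Z$-module, and so is of type I. These algebras form a directed family generating $\Gamma(Q)$, which is therefore injective.
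\end{proof}

\medskip
\textbf{Intersection kernels.}
Fix $a>\frac12$ and put $p_j=\frac12j^{-a}$ for $j\geq1$. Let $X$ be the space of all subsets of $\{1,2,\dots\}$. Let $\mu_a$ be the measure for which the events $j\in x$ are independent with probabilities $p_j$. Since $\sum p_j^2<\infty$, the set $x\cap y$ is finite for almost every pair $(x,y)$. So
\[
Q_a(x,y)=(-1)^{|x\cap y|},
\]
extended by $1$ to the remaining null set, is a sign kernel on $(X,\mu_a)$.

If $a>1$, then $\mu_a$ is carried by the countable set of finite subsets, and $Q_a$ is a step kernel. If $a\leq1$, then $\mu_a$ has no atoms, because every point has measure at most $\prod_j(1-p_j)=0$.

\section{A criterion for non-injectivity}

We use the following consequence of the equivalence of injectivity and semidiscreteness (\cite{C}, \cite{EL}, see also \cite{BO}). If $M$ is an injective von Neumann algebra on a Hilbert space, then
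\begin{equation}\label{semidiscrete}
\Big\|\sum_i y_iy_i'\Big\|\leq\Big\|\sum_i y_i\otimes y_i'\Big\|_{\min}
\end{equation}
for all finite families $y_i\in M$ and $y_i'\in M'$. Testing injectivity by tensor norms of field operators is the method of \cite{BS}, \cite{H}, \cite{N}. Here we estimate the norms through moments.

Let $B_1,\dots,B_D\subset X$ be disjoint sets of positive measure. Let $\mu^i$ be the normalized restriction of $\mu$ to $B_i$, and put $f_i=\mu(B_i)^{-1/2}1_{B_i}$. For a finite simple graph $G$ with vertex set $V$ define
\begin{equation}\label{sG}
s(G)=\max_{\iota:V\to\{1,\dots,D\}}
\Big|\int\prod_{\{b,b'\}\in E(G)}Q(x_b,x_{b'})\prod_{b\in V}d\mu^{\iota(b)}(x_b)\Big|.
\end{equation}

\begin{proposition}\label{criterion}
Suppose that $\sum_{\pi\in\cP_n}s(G_\pi)\leq C^n$ for all $n\geq1$. Let $v\in K$ be a unit vector and $\rho=\la v,\Delta^{1/2}v\ra>0$. Then $\|\phi_L(f_i\otimes v)\|\leq\sqrt C$ for all $i$. If moreover $\rho^2D>C^2$, then $\cL(Q,K)$ is not injective.
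\end{proposition}

\begin{proof}
Put $y_i=\phi_L(f_i\otimes v)$ and $y_i'=\phi_R(f_i\otimes Jv)$. For a sequence $\mathbf i=(i_1,\dots,i_{2n})$, write $\mathbf i\sim\pi$ if $\mathbf i$ is constant on each block of $\pi$. The $f_i$ have disjoint supports, so Lemma~\ref{wick} gives
\begin{equation}\label{moments}
|\la\Omega,y_{i_1}\cdots y_{i_{2n}}\Omega\ra|\leq\sum_{\pi:\ \mathbf i\sim\pi}s(G_\pi),
\end{equation}
and likewise for the $y_i'$. In particular $\la\Omega,y_i^{2n}\Omega\ra\leq C^n$. Hence the spectral projection of $y_i$ for the complement of $[-\sqrt C,\sqrt C]$ annihilates $\Omega$, and it vanishes by Proposition~\ref{standard}. Thus $y_i\in\cL(Q,K)$ and $\|y_i\|\leq\sqrt C$. In the same way $y_i'\in\cR(Q,K)\subset\cL(Q,K)'$.

Consider the self-adjoint operator $Y=\sum_iy_i\otimes y_i'$. For each $\pi\in\cP_n$ there are $D^n$ sequences $\mathbf i\sim\pi$. Therefore (\ref{moments}) yields
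\[
\la\Omega\otimes\Omega,Y^{2n}(\Omega\otimes\Omega)\ra
\leq D^n\sum_{\pi,\pi'\in\cP_n}s(G_\pi)s(G_{\pi'})\leq D^nC^{2n}.
\]
The vector $\Omega\otimes\Omega$ is separating for $\cL(Q,K)\,\overline\otimes\,\cR(Q,K)$, so $\|Y\|\leq C\sqrt D$. On the other hand,
\[
\Big\|\sum_iy_iy_i'\Big\|\geq\sum_i\la\Omega,y_iy_i'\Omega\ra=D\la v,Jv\ra=\rho D.
\]
If $\rho^2D>C^2$, then (\ref{semidiscrete}) fails.
\end{proof}

\section{Edges in a random subset of a graph}

For a set $U$ of vertices of a finite simple graph, let $e(U)$ be the number of edges and $d(U)$ the maximal degree of the subgraph induced on $U$. A {\em $p$-random subset} contains each vertex independently with probability $p$.

\begin{lemma}\label{parity}
Let $S$ be a $p$-random subset of the vertices of a graph. Let $U$ be a set of vertices with $e(U)>0$ and $2p\,d(U)\leq1$. Then
\[
|\E(-1)^{e(S)}|\leq\exp\big(-\tfrac14p^2e(U)\big).
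\]
\end{lemma}

\begin{proof}
Put $\kappa=p^2/4$. Once $S\setminus U$ is fixed, we have
\[
(-1)^{e(S)}=\pm(-1)^{e(S\cap U)+|S\cap L|}
\]
for a fixed sign and a fixed set $L\subset U$. So it suffices to prove the following. If a graph has $m$ edges and all its degrees are at most $1/(2p)$, then for every set $L$ of vertices
\begin{equation}\label{induction}
|\E(-1)^{e(S)+|S\cap L|}|\leq\exp(-\kappa m).
\end{equation}

We use induction on the number of vertices, the case $m=0$ being trivial. Take a vertex $b$ of maximal degree $k\geq1$, and let $N$ be the set of its neighbours. Put $S'=S\setminus\{b\}$ and
\[
\xi=(-1)^{e(S')+|S'\cap L|},\qquad \chi=(-1)^{|S\cap N|+|\{b\}\cap L|}.
\]
Averaging over the event $b\in S$, we find that the expectation in (\ref{induction}) equals
\[
\E\big(\xi(1-p+p\chi)\big)=(1-2p)\,\E\xi+2p\,\E(\xi1_{\chi=1}).
\]
By induction, $|\E\xi|\leq\exp(-\kappa(m-k))$.

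For the second term, fix $S\cap N$. This determines $\chi$. Up to sign, $\xi$ becomes a variable of the form appearing in (\ref{induction}), for the graph with $N\cup\{b\}$ deleted. Every deleted edge has an end in $N$, so this graph has at least $m-k^2$ edges. Further, since $2pk\leq1$,
\[
\mathbb P(\chi=1)\leq\tfrac12\big(1+(1-2p)^k\big)\leq\tfrac12\big(1+\exp(-2pk)\big)\leq1-\tfrac12pk.
\]
Hence the left side of (\ref{induction}) is at most $\exp(-\kappa m)$ times
\[
(1-2p)\exp(\kappa k)+2p\,(1-\tfrac12pk)\exp(\kappa k^2).
\]
We have $\kappa k\leq\kappa k^2\leq1$, and $\exp u\leq1+2u$ on $[0,1]$. So the last expression is at most
\[
(1-2p+2\kappa k)+(2p-p^2k+4p\kappa k^2)\leq1+4\kappa k-p^2k=1.
\]
This completes the induction.
\end{proof}

\begin{definition}
For $0<\gamma<1$, the {\em weight} of a finite simple graph $G$ is
\[
w_\gamma(G)=\max_{U:\ e(U)>0}\ e(U)\,d(U)^{-\gamma}.
\]
If $G$ has no edges, we set $w_\gamma(G)=0$.
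\end{definition}

The weight does not increase on passing to an induced subgraph.

\begin{lemma}\label{decay}
Let $\frac12<a<1$ and $\gamma=2-1/a\in(0,1)$. For an integer $r\geq0$, partition $X$ into $2^r$ sets according to the value of $x\cap\{1,\dots,r\}$. Let $s_r(G)$ be the quantity (\ref{sG}) for the kernel $Q_a$ and these sets. Then
\[
s_r(G)\leq\exp\Big(-\frac{w_\gamma(G)}{144(r+1)}\Big).
\]
\end{lemma}

\begin{proof}
All $2^r$ sets have positive measure. Fix $\iota$ in (\ref{sG}) and put $S_j=\{b\in V\mid j\in x_b\}$. The integrand equals $\prod_j(-1)^{e(S_j)}$, where almost surely only finitely many factors differ from $1$. For $j\leq r$ the set $S_j$ is determined by $\iota$. The sets $S_j$ with $j>r$ are independent, and $S_j$ is $p_j$-random. By dominated convergence,
\[
s_r(G)=\prod_{j>r}|\E(-1)^{e(S_j)}|.
\]

Let $e(U)>0$ and put $u=(r+1)\,d(U)^{1/a}$. The interval $[u,3u]$ contains at least $u$ integers $j$. Each of them satisfies $j>r$, $2p_jd(U)\leq1$ and $p_j^2\geq u^{-2a}/36$. Applying Lemma~\ref{parity} to these factors and bounding the others by $1$, we obtain
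\[
s_r(G)\leq\exp\big(-\tfrac1{144}\,u^{1-2a}e(U)\big).
\]
It remains to note that $u^{1-2a}\geq d(U)^{-\gamma}/(r+1)$ and to maximize over $U$.
\end{proof}

\section{Counting pairings}

In this section $\gamma\in(0,1)$ is fixed and $\eta=1-\gamma$. The constants $c_1,A_1,A$ depend only on $\gamma$.

A graph of small weight may have many edges. We show, however, that half of its vertices span few edges.

\begin{lemma}\label{half}
There is $c_1\in(0,1]$ such that every graph $G$ with $n\geq1$ vertices has a set $U$ of $m=\lceil n/2\rceil$ vertices satisfying
\[
w_\gamma(G)\geq c_1\,m\,\big(e(U)/m\big)^{\eta}.
\]
\end{lemma}

\begin{proof}
Let $V_n$ be the set of all vertices. Obtain $V_{l-1}$ from $V_l$ by deleting a vertex of maximal degree in the subgraph induced on $V_l$. Put $e_l=e(V_l)$ and $U=V_m$. We may assume that $e_m>0$. Then $n\geq2$, and hence $n-m\geq m/2$.

Write $w=w_\gamma(G)$ and $\beta=1/\gamma-1>0$. For $m<l\leq n$ the definition of the weight gives
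\[
e_l-e_{l-1}=d(V_l)\geq(e_l/w)^{1+\beta}.
\]
By the mean value theorem,
\[
e_{l-1}^{-\beta}-e_l^{-\beta}\geq\beta\,e_l^{-1-\beta}(e_l-e_{l-1})\geq\beta\,w^{-1-\beta}.
\]
Summing over $l$, we get $e_m^{-\beta}\geq\frac12\beta m\,w^{-1-\beta}$. This means that $w\geq(\beta/2)^\gamma m^\gamma e_m^{\eta}$, so we can take $c_1=\min\{1,(\beta/2)^\gamma\}$.
\end{proof}

\begin{lemma}\label{few crossings}
There is $A_1$ such that for all $m\geq1$ and $0<\eps\leq1$
\[
\sum_{\pi\in\cP_m}\exp\Big(-\eps m\big(\cro(\pi)/m\big)^\eta\Big)\leq\big(A_1\eps^{-3/\eta}\big)^m.
\]
\end{lemma}

\begin{proof}
We use the classical coding of pairings by weighted paths, familiar from the enumeration of chord diagrams by crossings (cf.\ \cite{T}). Read the points from left to right and record which of them open a block. At each closing point, record how many blocks opened after its partner are still open. These data determine $\pi$, and the $m$ recorded numbers add up to $\cro(\pi)$. Thus, for an integer $k\geq0$, the number of pairings with at most $(k+1)m$ crossings does not exceed
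\[
4^m\binom{(k+2)m}{m}\leq\big(12(k+2)\big)^m.
\]
Grouping the pairings by $k=\lfloor\cro(\pi)/m\rfloor$, we bound the sum in question by
\[
\sum_{k\geq0}\big(12(k+2)\exp(-\eps k^\eta)\big)^m
\leq\Big(\sum_{k\geq0}12(k+2)\exp(-\eps k^\eta)\Big)^m.
\]
The function $u^{3/\eta}\exp(-u)$ is bounded on $(0,\infty)$. So for $k\geq1$ the number $\exp(-\eps k^\eta)$ is at most a constant times $\eps^{-3/\eta}k^{-3}$, and the assertion follows.
\end{proof}

\begin{proposition}\label{summable}
There is $A$ such that for all $n\geq1$ and $0<c\leq1$
\[
\sum_{\pi\in\cP_n}\exp\big(-c\,w_\gamma(G_\pi)\big)\leq\big(Ac^{-3/\eta}\big)^n.
\]
\end{proposition}

\begin{proof}
Put $n_0=n$, $m_i=\lceil n_{i-1}/2\rceil$ and $n_i=n_{i-1}-m_i$, stopping at the first index $q$ with $n_q=0$. These numbers depend only on $n$. Since $m_i\leq n_{i-1}\leq2^{1-i}n$, we have
\begin{equation}\label{sizes}
\sum_{i=1}^qm_i=n,\qquad\sum_{i=1}^qn_{i-1}\leq2n,\qquad\sum_{i=1}^qi\,m_i\leq4n.
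\end{equation}

Given $\pi\in\cP_n$, choose a set $U_1$ of $m_1$ blocks by applying Lemma~\ref{half} to $G_\pi$. Choose $U_2$ by applying it to the graph induced on the remaining blocks, and so on. After renumbering its points in increasing order, $U_i$ becomes a pairing $\pi_i\in\cP_{m_i}$ with $\cro(\pi_i)=e(U_i)$. By monotonicity of the weight,
\[
w_\gamma(G_\pi)\geq c_1m_i\big(\cro(\pi_i)/m_i\big)^\eta\qquad\text{for every } i.
\]
Multiplying by $2^{-i}$ and adding, we get
\[
w_\gamma(G_\pi)\geq\sum_{i=1}^q2^{-i}c_1m_i\big(\cro(\pi_i)/m_i\big)^\eta.
\]

The pairing $\pi$ can be recovered from $\pi_1,\dots,\pi_q$ if we know, for each $i$, which of the $2n_{i-1}$ points remaining at the $i$-th step belong to $U_i$. By (\ref{sizes}) there are at most $\prod_i4^{n_{i-1}}\leq16^n$ possibilities for this information. Applying Lemma~\ref{few crossings} with $\eps=2^{-i}cc_1$, and then (\ref{sizes}), we obtain
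\begin{align*}
\sum_{\pi\in\cP_n}\exp\big(-c\,w_\gamma(G_\pi)\big)
&\leq16^n\prod_{i=1}^q\big(A_1(cc_1)^{-3/\eta}\,2^{3i/\eta}\big)^{m_i}\\
&\leq\big(16A_1\,2^{12/\eta}(cc_1)^{-3/\eta}\big)^n,
\end{align*}
as required.
\end{proof}

\section{Non-injective factors}

We first give a condition for factoriality. The idea of commuting a central element with fields whose test vectors tend weakly to zero comes from \cite{BKS} and \cite{GM}. For a sign kernel $Q$ put
\[
\theta_n(x_1,\dots,x_n)=\int\prod_{i=1}^nQ(x,x_i)\,d\mu(x).
\]

\begin{lemma}\label{factor}
Suppose that $\mu$ has no atoms and that $\theta_n<1$ almost everywhere for every $n\geq1$. Then $\cL(Q,K)$ is a factor.
\end{lemma}

\begin{proof}
By (\ref{tomita}), the spectral projections of $\Delta$ for the intervals $[1/t,t]$ preserve $K$, and their ranges lie in $K'+iK'$. So there is a unit vector $v\in K$ of the form $v=v_1+iv_2$ with $v_1,v_2\in K'$. Since $\mu$ has no atoms, there is an orthonormal sequence of functions $g_k:X\to\{1,-1\}$. Put $h_k=g_k\otimes v$.

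Let $z$ be central in $\cL(Q,K)$, and write $z\Omega=\sum_n\Psi_n$ with $\Psi_n\in\cF_n$. The operator $z$ commutes with $\phi_L(h_k)$ and with $\phi_R(g_k\otimes v_1)$, $\phi_R(g_k\otimes v_2)$. Hence $z\Omega$ lies in their domains, and
\[
\phi_L(h_k)z\Omega=zh_k=\big(\phi_R(g_k\otimes v_1)+i\phi_R(g_k\otimes v_2)\big)z\Omega.
\]
Taking components in $\cF_{n+1}$, we get
\begin{equation}\label{components}
\big(a_L^+(h_k)-a_R^+(h_k)\big)\Psi_n
=\big(a_R^-(g_k\otimes v_1)+ia_R^-(g_k\otimes v_2)-a_L^-(h_k)\big)\Psi_{n+2}.
\end{equation}
On an invariant representative of $\Psi_{n+2}$, each annihilation operator is a multiple of the contraction of the first or the last leg with the test vector. The test vectors tend weakly to zero, so the right side of (\ref{components}) tends to zero in norm as $k\to\infty$.

Next, expand
\[
\|a_L^+(h_k)\Psi_n\|^2=\la\Psi_n,a_L^-(h_k)(h_k\otimes\Psi_n)\ra
\]
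by (\ref{annihilation}). The first term is $\|\Psi_n\|^2$. Each other term has the form
\[
\iint g_k(x)g_k(y)\,\psi(x,y)\,d\mu(x)\,d\mu(y)
\]
with $\psi\in L^1(X^2)$ independent of $k$. It tends to zero, because the functions $g_k\otimes g_k$ are orthonormal and uniformly bounded. The same holds for $a_R^+$. Finally, by (\ref{commutator}),
\[
\la a_L^+(h_k)\Psi_n,a_R^+(h_k)\Psi_n\ra
=\la\Psi_n,\theta_n\Psi_n\ra+\la a_R^-(h_k)\Psi_n,a_L^-(h_k)\Psi_n\ra,
\]
and the last term tends to zero. Thus the squared norm of the left side of (\ref{components}) tends to $2\la\Psi_n,(1-\theta_n)\Psi_n\ra$. It follows that $\Psi_n=0$ for $n\geq1$. Since $\Omega$ is separating, $z$ is a scalar.
\end{proof}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $\frac12<a<1$. Then $\cL(Q_a,K)$ is a non-injective factor for every non-zero standard subspace $K$. In particular, $\Gamma(Q_a)$ is a non-injective II$_1$ factor.
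\item[(ii)] Let $a>1$. Then $\Gamma(Q_a)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\gamma=2-1/a$ and $\eta=1-\gamma$. By Lemma~\ref{decay} and Proposition~\ref{summable}, for every $r\geq0$ the hypothesis of Proposition~\ref{criterion} holds with
\[
D=2^r,\qquad C=A\big(144(r+1)\big)^{3/\eta}.
\]
Fix a unit vector $v\in K$. Since $C$ grows polynomially in $r$, we have $\rho^2D>C^2$ for large $r$. So $\cL(Q_a,K)$ is not injective.

For almost all $x_1,\dots,x_n$ we have
\[
\theta_n(x_1,\dots,x_n)=\prod_{j\in x_1\triangle\cdots\triangle x_n}(1-2p_j),
\]
where $\triangle$ is the symmetric difference. This product is less than $1$ unless the symmetric difference is empty. The latter event is null for $n\geq1$, since $\mu_a$ has no atoms. By Lemma~\ref{factor}, $\cL(Q_a,K)$ is a factor. For $K=\mathbb R$ it is finite by Proposition~\ref{standard}, and being non-injective it is of type II$_1$.

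(ii) In this case $Q_a$ is a step kernel, and Proposition~\ref{step} applies.
\end{proof}

\begin{corollary}
Let $Q$ be a sign kernel on $[0,1]$ with Lebesgue measure, and let $0<\eps\leq1$. There is a sign kernel $\widetilde Q$, equal to $Q$ outside $[0,\eps]^2$, such that $\cL(\widetilde Q,K)$ is non-injective for every $K\neq0$.
\end{corollary}

\begin{proof}
Identify $[0,\eps]$, with its normalized measure, with $(X,\mu_{2/3})$, and let $\widetilde Q$ be $Q_{2/3}$ on $[0,\eps]^2$. The quantity (\ref{sG}) involves only the restriction of the kernel to the chosen sets and their normalized measures. So the first part of the proof of Theorem~\ref{main}(i) applies without change.
\end{proof}

\begin{remark}
(a) Let $\frac12<a<1$. By Proposition~\ref{criterion}, the field $\phi_L(f)$ is bounded for every real function $f$ on $X$ depending on finitely many coordinates. Such fields generate $\Gamma(Q_a)$.

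(b) One may take for $K$ the standard subspace of a wedge in the one-particle space $L^2(\mathbb R)$ of a massive particle in two-dimensional spacetime. Then $T$ is the twist of a factorizing scattering operator as in \cite{CL}, with internal space $L^2(X,\mu_a)$. This scattering operator is diagonal and independent of the rapidity. Theorem~\ref{main}(i) shows that the corresponding wedge algebra is not hyperfinite.

(c) For $a=1$ the algebra $\Gamma(Q_1)$ is still a II$_1$ factor, by Lemma~\ref{factor}. The proof of Lemma~\ref{half} breaks down at $\gamma=1$, and we do not know whether this factor is injective.
\end{remark}

\begin{thebibliography}{KSW}

\bibitem[Bi]{Bi} P.~Biane, {\em Free hypercontractivity}, Comm. Math. Phys. {\bf 184} (1997).

\bibitem[BKS]{BKS} M.~Bo\.zejko, B.~K\"ummerer, R.~Speicher, {\em $q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. {\bf 185} (1997).

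\bibitem[BLW]{BLW} M.~Bo\.zejko, E.~Lytvynov, J.~Wysocza\'nski, {\em Noncommutative L\'evy processes for generalized (particularly anyon) statistics}, Comm. Math. Phys. {\bf 313} (2012); arXiv:1106.2933.

\bibitem[BS]{BS} M.~Bo\.zejko, R.~Speicher, {\em Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. {\bf 300} (1994).

\bibitem[BO]{BO} N.~Brown, N.~Ozawa, {\em $C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., 2008.

\bibitem[COY]{COY} G.~C\'ebron, P.~Oliveira Santos, P.~Youssef, {\em Graphon-theoretic approach to central limit theorems for $\epsilon$-independence}, arXiv:2411.13062.

\bibitem[C]{C} A.~Connes, {\em Classification of injective factors}, Ann. of Math. {\bf 104} (1976).

\bibitem[CL]{CL} R.~Correa da Silva, G.~Lechner, {\em Modular structure and inclusions of twisted Araki--Woods algebras}, arXiv:2212.02298.

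\bibitem[EL]{EL} E.~Effros, E.~C.~Lance, {\em Tensor products of operator algebras}, Adv. Math. {\bf 25} (1977).

\bibitem[ES]{ES} L.~Erd\H{o}s, D.~Schr\"oder, {\em Phase transition in the density of states of quantum spin glasses}, Math. Phys. Anal. Geom. {\bf 17} (2014).

\bibitem[GM]{GM} M.~Gu\c{t}\u{a}, H.~Maassen, {\em Generalised Brownian motion and second quantisation}, J. Funct. Anal. {\bf 191} (2002); arXiv:math-ph/0011028.

\bibitem[H]{H} F.~Hiai, {\em $q$-deformed Araki--Woods algebras}, in: Operator Algebras and Mathematical Physics, Theta, Bucharest, 2003, 169--202.

\bibitem[K]{K} M.~Kumar, {\em Conjugate variables approach to mixed $q$-Araki--Woods algebras: factoriality and non-injectivity}, arXiv:2304.11108.

\bibitem[KSW]{KSW} M.~Kumar, A.~Skalski, M.~Wasilewski, {\em Full solution of the factoriality question for $q$-Araki--Woods von Neumann algebras via conjugate variables}, arXiv:2301.08619.

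\bibitem[LM]{LM} A.~Liguori, M.~Mintchev, {\em Fock representations of quantum fields with generalized statistics}, Comm. Math. Phys. {\bf 169} (1995); arXiv:hep-th/9403039.

\bibitem[N]{N} A.~Nou, {\em Non injectivity of the $q$-deformed von Neumann algebra}, Math. Ann. {\bf 330} (2004); arXiv:math/0605789.

\bibitem[RD]{RD} M.~Rieffel, A.~van Daele, {\em A bounded operator approach to Tomita--Takesaki theory}, Pacific J. Math. {\bf 69} (1977).

\bibitem[S]{S} R.~Speicher, {\em A non-commutative central limit theorem}, Math. Z. {\bf 209} (1992).

\bibitem[T]{T} J.~Touchard, {\em Sur un probl\`eme de configurations et sur les fractions continues}, Canad. J. Math. {\bf 4} (1952).

\bibitem[YH]{YH} H.~Yang, {\em Factoriality of mixed $q$-Gaussian algebras at the boundary}, arXiv:2611.05064.

\bibitem[YZ]{YZ} Z.~Yang, {\em A conjugate system for twisted Araki--Woods von Neumann algebras of finite dimensional spaces}, arXiv:2304.13856.

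\end{thebibliography}

\end{document}
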